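\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\lra}{\longrightarrow}
\newcommand{\A}{{\sf A}}
\newcommand{\C}{{\sf C}}
\newcommand{\T}{{\sf T}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sg}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tot}{\mathrm{Tot}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}{\par\noindent{\em Proof}.}{\hfill$\square$\par\medskip}

\title{\bf Finite dimensional objects and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

In a $\Q$-linear pseudoabelian symmetric monoidal category, the $n$-th tensor
power of an object $X$ has two distinguished summands: the wedge power
$X^{[n)}$ and the symmetric power $X^{(n]}$. One calls $X$ evenly finite
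dimensional if one of its wedge powers vanishes, and oddly finite dimensional
if one of its symmetric powers does. These notions go back to Kimura \cite{Kim}
and O'Sullivan, see \cite{AK}. To apply them to mixed motives one must know how
they behave in distinguished triangles. Guletski\u\i\ \cite{Gu} answered this
question, and deduced that the motive of any curve in characteristic zero is
finite dimensional. Our purpose is to give a simpler proof of his main result:

\begin{theorem}
\label{main}
Let $\C$ be a pointed closed symmetric monoidal model category. Suppose that
$\T=Ho(\C)$, with the induced product, is $\Q$-linear and pseudoabelian, and is
triangulated with the suspension $\sg$ as its shift. Let
$$X\lra Y\lra Z\lra \sg X$$
be a distinguished triangle in $\T$.
\begin{itemize}
\item[\rm (i)] If $X$ and $Z$ are evenly (oddly) finite dimensional, then so is
$Y$.
\item[\rm (ii)] If $X$ is evenly (oddly) and $Y$ is oddly (evenly) finite
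dimensional, then $Z$ is oddly (evenly) finite dimensional.
\end{itemize}
\end{theorem}

The earlier proofs known to us all construct a $\sg_n$-equivariant filtration
of $Y^{\otimes n}$ and identify its associated graded object with
$(X\oplus Z)^{\otimes n}$. In \cite{Gu}, following a suggestion of Jannsen, the
filtration is a tower of colimits in $\C$. One has to show that its maps are
cofibrations and to compute their quotients; such towers are studied in detail
in \cite{GG}. Mazza \cite{Ma} independently treated derived categories and
Voevodsky's motives, using the filtration of Deligne \cite[1.19]{De}. The
shortest version of the argument puts a monoidal structure on filtered objects
of a stable $\infty$-category; see the proof of \cite[Th.~3.7]{Hy} on
Schur-finite objects. There the work is contained in the quoted theorem that
the associated graded functor is symmetric monoidal.

Our proof does not construct this filtration. It rests on two observations.
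First, $\Hom_\T(-,\sg^*V)$ is the cohomology of a functor $R$ from $\C$ to
complexes of vector spaces. So $R$ can be applied to formal complexes of objects
of $\C$, and it does not distinguish the complex $K=(X\to Y)$ from the object
$Z=Y/X$. Second, changing one factor at a time, we see that $R$ does not
distinguish $K^{\wedge n}$ from $Z^{\wedge n}$. This step needs no
equivariance, because the comparison map is equivariant from the start. The
symmetric part of $K^{\wedge n}$ is a Koszul complex with terms
$X^{[p)}\otimes Y^{(n-p]}$. If $X$ is even, $Y$ is odd and $n$ is large, all of
these are zero, and we are done.

Thus no pushout product of two maps is ever formed, no colimit is taken over a
cube, and no idempotent is lifted to a triangle. The functor $R$ need not be
compatible with products in any way. It comes from two standard facts, the
existence of mapping spectra and the rational Hurewicz theorem. Neither of them
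involves a monoidal structure or a group action.

The use of Koszul complexes to compute powers of a two-term complex of modules
is classical, see \cite[I.4.3]{Il} and \cite{ABW}. The counting argument in
Proposition \ref{cone} is the usual one for direct sums, as in \cite{Kim}. The
idea of working in the underlying model category is taken from \cite{Gu}, where
it is credited to May. Closest in spirit to our proof is
\cite[Section~3]{Ma}, but there the tensor product is already that of complexes
over an abelian category. What we add is the remark that formal complexes and a
non-monoidal functor $R$ suffice in every $\C$.

Section \ref{prelim} fixes notation and constructs $R$. Section \ref{triangles}
proves Theorem \ref{main}. Section \ref{remark}, which is not used in the
proof, shows that the theorem cannot be derived from the axioms of a tensor
triangulated category alone.

\section{Preliminary results}
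\label{prelim}

\subsection{\it Even and odd objects}

For $n\geq 1$ consider the idempotents
$$d_n^+=\frac1{n!}\sum_{\sigma\in\sg_n}sgn(\sigma)\,\sigma\;,\qquad
d_n^-=\frac1{n!}\sum_{\sigma\in\sg_n}\sigma$$
of the group algebra $\Q\sg_n$. Their images on $X^{\otimes n}$ are $X^{[n)}$
and $X^{(n]}$ respectively. To treat both parities at once, let
$\ep\in\{+,-\}$ and say that $X$ has {\em type} $(\ep,n)$ if $d_n^\ep$ acts as
zero on $X^{\otimes n}$ in $\T$. So $X$ is evenly (oddly) finite dimensional
exactly when it has type $(+,n)$ (type $(-,n)$) for some $n$.

For a subset $I\subset\{1,\dots,n\}$, let $d_I^\ep\in\Q\sg_n$ be the analogous
idempotent of the group of permutations of $I$. Then
\begin{equation}
\label{absorb}
d_n^\ep=d_n^\ep\, d_I^\ep\;.
\end{equation}

\subsection{\it Cofiber sequences}

Write $\wedge$ for the product of $\C$ and $*$ for its zero object. By a cofiber
sequence we mean a sequence $X\to Y\to Y/X$ in $\C$ whose first map is a
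cofibration between cofibrant objects. We use three basic facts from
\cite[4.2, 4.3, 6.2, 7.1]{Ho}.
\begin{itemize}
\item Up to isomorphism, every distinguished triangle of $\T$ comes from a
cofiber sequence.
\item If $M$ is cofibrant, then $-\wedge M$ preserves colimits and
cofibrations. Hence it preserves cofibrant objects and cofiber sequences.
\item On cofibrant objects, the product $\otimes$ of $\T$ and its associativity
and symmetry isomorphisms are given by those of $\C$.
\end{itemize}

\subsection{\it Rational cochains}

Let $\sf Sp$ be the stable model category of sequential spectra of pointed
simplicial sets \cite{BF}, and let $\mathbb S$ be the sphere spectrum. We quote
two results.
\begin{itemize}
\item[(A)] If $V$ is a cofibrant and fibrant object of a stable model category
$\sf D$, there is a left Quillen functor ${\sf Sp}\to{\sf D}$ sending
$\mathbb S$ to an object isomorphic to $V$. See \cite[Th.~6.3]{Le}, which builds
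on \cite{SS}.
\item[(B)] For every spectrum $E$ the Hurewicz map
$\pi_*(E)\otimes\Q\to H_*(E;\Q)$ is an isomorphism. This is due to Serre, see
\cite[Ch.~II, \S7]{Ru}.
\end{itemize}

\begin{lemma}
\label{cochains}
For each object $V$ of $\T$ there is a contravariant functor $R$ from $\C$ to
cochain complexes of $\Q$-vector spaces, with $R(*)=0$, such that:
\begin{itemize}
\item[\rm (a)] $H^qR(M)\cong\Hom_\T(M,\sg^qV)$, naturally in the cofibrant
object $M$;
\item[\rm (b)] for every cofiber sequence $X\to Y\to Z$, the induced map
$$R(Z)\lra\Tot\bigl(R(Y)\to R(X)\bigr)$$
is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{pf}
Take $V$ cofibrant and fibrant, and apply (A) to the stable model category
$\C^{op}$. Let $E:\C^{op}\to{\sf Sp}$ be the right adjoint. Then $E(*)=*$, and
the derived adjunction gives natural additive isomorphisms
$\pi_{-q}E(M)\cong\Hom_\T(M,\sg^qV)$ for cofibrant $M$. Let $R(M)$ be the
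rational chain complex of the spectrum $E(M)$, graded cohomologically:
$$R(M)^q=\mathop{\rm colim}_k\ \widetilde C_{k-q}\bigl(E(M)_k;\Q\bigr)\;.$$
The transition maps are given by the cross product with the fundamental cycle
of $S^1$, followed by the structure maps of the spectrum. Since $\T$ is
$\Q$-linear, the groups $\pi_*E(M)$ are rational, and (a) follows from (B).

As $E$ is a right Quillen functor, $E(Y)\to E(X)$ is a levelwise fibration with
fiber $E(Z)$. Hence $\pi_*(E(Y),E(Z))\to\pi_*E(X)$ is an isomorphism. By (B) and
the five lemma, the Hurewicz map identifies it with the corresponding map on
rational homology. So $R(Z)$ is a subcomplex of $R(Y)$, and
$R(Y)/R(Z)\to R(X)$ is a quasi-isomorphism. This gives (b).
\end{pf}

\section{Koszul complexes and distinguished triangles}
\label{triangles}

\subsection{\it Formal complexes and their powers}

Let $\A$ be the $\Q$-linear additive category generated by $\C$. Its objects are
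finite formal direct sums of objects of $\C$. Its morphisms are matrices of
formal $\Q$-linear combinations of maps in $\C$, the zero maps of $\C$ being
identified with $0$. The product $\wedge$ extends bilinearly to $\A$. Bounded
chain complexes over $\A$ therefore form a symmetric monoidal category, with the
usual sign rule.

Fix an object $V$ and the functor $R$ of Lemma \ref{cochains}. Both $R$ and the
localization $\C\to\T$ kill zero maps, so they extend linearly to $\A$. By
linearity, (a) holds for formal sums of cofibrant objects and is natural for
morphisms of $\A$. For a bounded complex $L$ over $\A$, let $R(L)$ be the total
complex of the double complex whose $p$-th column is $R(L_p)$.

Now let $X\stackrel f\to Y\to Z$ be a cofiber sequence. Put
$$K=(X\stackrel f\lra Y)\;,$$
with $X$ in degree $1$ and $Y$ in degree $0$. The quotient map $Y\to Z$ defines
a map of complexes $g:K\to Z$.

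\begin{proposition}
\label{powers}
For every $n\geq1$ the map
$$R(g^{\wedge n}):R(Z^{\wedge n})\lra R(K^{\wedge n})$$
is a $\sg_n$-equivariant quasi-isomorphism.
\end{proposition}

\begin{pf}
The map $g^{\wedge n}$ is equivariant because the symmetry is natural. The case
$n=1$ is Lemma \ref{cochains}(b).

We claim that $R(g\wedge L)$ is a quasi-isomorphism for every bounded complex
$L$ whose terms are formal sums of cofibrant objects. If $L$ is a single
cofibrant object $M$, placed in any degree, this is Lemma \ref{cochains}(b) for
the cofiber sequence $X\wedge M\to Y\wedge M\to Z\wedge M$. Direct sums cause
no difficulty. In general, removing the top term of $L$ gives a degreewise
split exact sequence of complexes. The functors $R(Z\wedge-)$ and
$R(K\wedge-)$ turn it into short exact sequences. The claim follows by
induction on the length of $L$ and the five lemma.

Finally, $g^{\wedge n}$ is a composition of $n$ maps
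$1\wedge\dots\wedge g\wedge\dots\wedge1$. After reordering the factors, each of
them has the form $g\wedge L$.
\end{pf}

\subsection{\it Vanishing of the Koszul complex}

For $S\subset\{1,\dots,n\}$, let $P_S$ be the $n$-fold product with $X$ in the
positions of $S$ and $Y$ in the others. The term of $K^{\wedge n}$ in degree $p$
is
$$P_p=\bigoplus_{|S|=p}P_S\;.$$
Since $X$ sits in degree $1$, a permutation preserving $S$ acts on $P_S$ by
permuting the factors and multiplying by the sign of its restriction to $S$.
For example, $K^{\wedge2}$ is
$$X\wedge X\lra(X\wedge Y)\oplus(Y\wedge X)\lra Y\wedge Y\;,$$
and the image of $d_2^-$ on it, taken termwise in $\T$, is the Koszul complex
$X^{[2)}\to X\otimes Y\to Y^{(2]}$.

\begin{proposition}
\label{cone}
Let $X\to Y\to Z\to\sg X$ be a distinguished triangle. If $X$ has type
$(-\ep,a)$ and $Y$ has type $(\ep,b)$, then $Z$ has type $(\ep,a+b-1)$.
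\end{proposition}

\begin{pf}
We may assume that the triangle comes from a cofiber sequence. Put $n=a+b-1$,
$d=d_n^\ep$ and $V=Z^{\otimes n}$.

For each $S$, either $S$ contains a set $I$ of $a$ elements, or its complement
contains a set $I$ of $b$ elements. In both cases $d_I^\ep$ preserves the
summand $P_S$. Up to reordering the factors, it acts there as
$d_a^{-\ep}\otimes1$ in the first case and as $d_b^\ep\otimes1$ in the second.
Both maps are zero in $\T$. By (\ref{absorb}), $d$ vanishes in $\T$ on every
$P_S$, and hence on every $P_p$.

By Lemma \ref{cochains}(a), the idempotent $d$ acts as zero on the cohomology of
each column $R(P_p)$. Its image on $R(K^{\wedge n})$ is thus the total complex
of $n+1$ acyclic columns, and so is acyclic. By Proposition \ref{powers}, $d$
acts as zero on
$$H^0R(Z^{\wedge n})=\Hom_\T(Z^{\otimes n},Z^{\otimes n})\;.$$
Applying this to the identity morphism, we get $d=0$ on $Z^{\otimes n}$.
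\end{pf}

The same complex yields the familiar change of parity under the shift.

\begin{lemma}
\label{shift}
If $\sg X$ has type $(\ep,n)$, then $X$ has type $(-\ep,n)$.
\end{lemma}

\begin{pf}
Represent the triangle $X\to0\to\sg X\to\sg X$ by a cofiber sequence
$X\to Y\to Z$, and put $V=X^{\otimes n}$. Since $Y\cong0$ in $\T$, the columns
$R(P_p)$ with $p<n$ are acyclic. The remaining term $P_n$ is $X^{\wedge n}$,
with the action of $\sg_n$ twisted by the sign. So Proposition \ref{powers}
gives
$$\Hom_\T(X^{\otimes n},V)\cong H^nR(K^{\wedge n})\cong
\Hom_\T(Z^{\otimes n},\sg^nV)\;,$$
where $d_n^{-\ep}$ on the left corresponds to $d_n^\ep$ on the right. The latter
acts as zero, hence so does the former. Apply it to the identity of
$X^{\otimes n}$.
\end{pf}

\subsection{\it The proof of Theorem \ref{main}}

Assertion (ii) is Proposition \ref{cone}. For (i), let $X$ have type $(\ep,a)$
and let $Z$ have type $(\ep,b)$. By Lemma \ref{shift}, $\sg^{-1}Z$ has type
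$(-\ep,b)$. Proposition \ref{cone}, applied to the rotated triangle
$$\sg^{-1}Z\lra X\lra Y\lra Z\;,$$
shows that $Y$ has type $(\ep,a+b-1)$. \hfill$\square$

\medskip

In particular, $X^{[a)}=0$ and $Z^{[b)}=0$ imply $Y^{[a+b-1)}=0$, and likewise
for symmetric powers. This is the bound given by the filtration of \cite{Gu},
and vector spaces show that it is sharp.

\section{A remark on the underlying model}
\label{remark}

One may ask whether the model $\C$ can be removed from the proof as well. The
following example shows that some hypothesis beyond exactness of the tensor
product is necessary. It imitates, over $\Q$, the stable category of
representations of $\mathbb Z/3$ in characteristic $3$. Triangulations of this
kind are studied in \cite{HL}.

Let $\Lambda$ be the exterior algebra over $\Q$ on one odd generator. Let
$\sf P$ be the category of finitely generated free $\mathbb Z/2$-graded
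$\Lambda$-modules and even maps, with the product $\otimes_\Lambda$ and the
Koszul symmetry. It is $\Q$-linear and pseudoabelian. Its objects are sums of
copies of the unit $\bf1$ and of its parity shift $\Pi$. We have
$\Pi\otimes\Pi\cong\bf1$, and the symmetry of $\Pi\otimes\Pi$ is $-1$. Both
objects have endomorphism ring $\Q$. The maps between them are spanned by
$u:{\bf1}\to\Pi$ and $v=\Pi\otimes u:\Pi\to\bf1$, with $uv=0$ and $vu=0$. The
functor $\Pi\otimes-$ interchanges the two objects and the two maps.

The stable category of finite dimensional $\Q[x]/(x^3)$-modules has the same
description. Take ${\bf1}=\Q$ and $\Pi=\Q[x]/(x^2)$, let $u(1)=x$, and let $v$
be the projection. The syzygy functor interchanges the two objects and the two
maps, and hence so does its inverse, the shift. This makes $\sf P$ a
triangulated category with $\sg=\Pi\otimes-$. Tensoring with $\Pi$ is exact,
since the symmetry of $\Pi\otimes\Pi$ supplies the sign needed when a triangle
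is shifted. Therefore tensoring with any object is exact.

The exact sequence $0\to\Q\to\Q[x]/(x^2)\to\Q\to0$ gives a distinguished
triangle
$${\bf1}\lra\Pi\lra{\bf1}\lra\sg{\bf1}\;.$$
Here ${\bf1}^{[2)}=0$, whereas $\Pi^{[n)}=\Pi^{\otimes n}\neq0$ for all $n$. So
assertion (i) of Theorem \ref{main} fails in $\sf P$.

\end{document}
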